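\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\overline{\Lambda}(\alpha)}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Maximizing the spreading speed of monostable fronts in stratified media without the KPP condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We study the fronts of $u_t=u_{xx}+u_{yy}+b(x)f(u)$, where $f$ is monostable and $b$ is a nonnegative $L$-periodic measure of mean $\alpha$. For $f$ of KPP type, Liang, Lin and Matano proved that the Dirac comb $h$ maximizes the minimal wave speed and the spreading speed in every direction. We remove the KPP condition. For an arbitrary monostable $f$, we show that the speed of every medium, in every direction, is at most that of the KPP comb which has the same speed as $h$ along the strata. The deficit is at least proportional to the distance from $b$ to the translates of $h$. It follows that $h$ is always the unique maximizer along the strata. It is the unique maximizer in all directions as soon as its speed along the strata is linearly determined, and we prove the same for small periods, whether or not the speeds are linearly determined. We also characterize the nonlinearities whose speeds are linearly determined in all stratified media. Finally, in every direction not parallel to the strata and for every period, a cubic nonlinearity can make spreading in the comb arbitrarily slower than in the homogeneous medium.
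\end{abstract}

\section{Introduction}

The arrangement of resources in a habitat affects the speed at which a species invades it. For periodic habitats this effect was first modelled by Shigesada, Kawasaki and Teramoto \cite{SKT}. The corresponding theory of pulsating waves and spreading speeds was developed by Berestycki, Hamel \cite{BH} and Weinberger \cite{W}.

Liang, Lin and Matano \cite{LLM1,LLM2} asked which arrangement of a given amount of resource produces the fastest invasion. For the equation
\begin{equation}\label{eq}
u_t=u_{xx}+u_{yy}+b(x)f(u)\qquad (x,y\in\R)
\end{equation}
they proved in \cite[Theorem 2.18]{LLM2} that, among nonnegative $L$-periodic measures $b$ of mean $\alpha$, the comb
\begin{equation}\label{h}
h(x)=\alpha L\sum_{n\in\Z}\delta(x-nL)
\end{equation}
maximizes the minimal speed $c^*(\theta;b)$ and the spreading speed $w(\theta;b)$ in each direction $\theta$. Nadin \cite{N} showed that Schwarz rearrangement of $b$ increases the speed in one dimension, and Mori and Xiao \cite{MX} treated nonlinear constraints on $b$. All these works concern nonlinearities of KPP type; in \cite{LLM2} the ratio $f(u)/u$ is decreasing. The speed is then determined by the linearization at $u=0$, and the question becomes one about a principal eigenvalue.

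The KPP condition excludes even a weak Allee effect. Without it, a front may be faster than the linearization predicts, as in the example of Hadeler and Rothe \cite{HR}, and the eigenvalue gives only a lower bound. If the medium is invariant in the direction of propagation, the speed can be characterized by an exponentially weighted energy. This idea goes back to Fife and McLeod \cite{FM}. It was developed by Heinze \cite{H} and by Lucia, Muratov and Novaga \cite{LMN,MN}, and applied to a reaction on a line by Cabr\'e, C\'onsul and Mand\'e \cite{CCM}. In that setting the condition $2\int_0^uf\le f'(0)u^2$ implies linear determinacy \cite{LMN}. Fronts that cross the strata are not critical points of this energy. For pulsating fronts, El Smaily and Ou \cite{EO} gave conditions for linear and nonlinear selection in terms of super- and subsolutions.

In this paper we treat the maximization problem for general monostable $f$. Theorem \ref{th:bound} gives an upper bound for $c^*(\theta;b)$ that holds for all $f$, $b$ and $\theta$. For KPP nonlinearities it reduces to the theorem of \cite{LLM2}, with uniqueness and stability added. Theorem \ref{th:opt} establishes the optimality of $h$ in three situations outside the KPP class. Theorems \ref{th:crit} and \ref{th:lin} give necessary and sufficient conditions for the speed formulas of \cite{LLM2} to remain valid. One might expect $h$ to be optimal for every monostable $f$. Theorem \ref{th:cubic} shows that, for the spreading speed, this is false in every direction except those of the strata.

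The main tool is an energy identity in space and time, whose weight is built from two Floquet solutions of the linear problem. After a change of the time variable, it involves a functional that is linear in $b$. We can therefore average over translates of the comb without knowing the nonlinear fronts.

The definitions and theorems are given in Section \ref{s:main}. Section \ref{s:eig} contains the inequalities that we need for the linear problem, and Section \ref{s:energy} relates the speeds to the weighted energy. Theorems \ref{th:bound}--\ref{th:lin} are proved in Section \ref{s:proof}. Cubic nonlinearities, including the counterexample, are discussed in Section \ref{s:cubic}.

\section{Notation and main results}\label{s:main}

\subsection{Basic notation}

We always assume that
\begin{enumerate}
\item[(M)] $f\in C^1([0,1])$, $f(0)=f(1)=0$, $f>0$ in $(0,1)$, and $f'(0)>0$.
\end{enumerate}
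We extend $f$ by zero and set $F(u)=\int_0^uf$, so that $0\le F(u)\le Cu^2$. We write $z=(x,y)$ and $e_\theta=(\cos\theta,\sin\theta)$. The mean in $x$ of a periodic function is denoted by $\av{\cdot}$.

Given $\alpha,L>0$, let $\La$ be the set of nonnegative $L$-periodic measures on $\R$ with mass $m=\alpha L$ in $[0,L)$. Each $b\in\La$ can be written as $b=h*\nu$, where $\nu=m^{-1}b|_{[0,L)}$ is a probability measure. We put
\[
d(\zeta)=\operatorname{dist}(\zeta,L\Z),\qquad
D(b)=\frac1L\iint d(\zeta-\zeta')\,d\nu(\zeta)\,d\nu(\zeta').
\]
Then $0\le D(b)\le 1/2$, and $D(b)=0$ exactly when $b$ is a translate of $h$.

We use the following facts from \cite[Sections 5 and 6]{LLM2}, whose proofs do not involve the monotonicity of $f(u)/u$. For continuous data $0\le u_0\le1$, equation \eqref{eq} has a unique mild solution. It is the locally uniform limit of the classical solutions obtained by mollifying $b$. The solution maps preserve order, and they are continuous and compact in the locally uniform topology. By the same approximation, $u$ stays below any continuous $\bar u$ of at most exponential growth such that $\bar u(\cdot,0)\ge u_0$ and
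\[
\bar u_t=\Delta\bar u+b\tilde f(\bar u)+\rho
\]
in distributions, where $\tilde f\ge f$ is Lipschitz and $\rho\ge0$ is bounded.

The solution starting from a constant in $(0,1)$ increases to a periodic concave steady state, hence to $1$. Thus Weinberger's theory \cite{W} applies as in \cite{LLM2}; see also \cite{LZ} for continuous time. To state its conclusions, call $u_0\ge0$ \emph{front-like} in the direction $\theta$ if $\sup u_0<1$, $u_0=0$ for large $z\cdot e_\theta$, and $\liminf u_0>0$ as $z\cdot e_\theta\to-\infty$. There is a number $c^*(\theta;b)$ with the following properties.
\begin{enumerate}
\item[(W1)] For front-like data, $u\to0$ uniformly on $\{z\cdot e_\theta\ge ct\}$ if $c>c^*(\theta;b)$, and $u\to1$ uniformly on $\{z\cdot e_\theta\le ct\}$ if $c<c^*(\theta;b)$.
\item[(W2)] A travelling wave $u=\varphi(x,z\cdot e_\theta-ct)$, with $\varphi(x,s)$ periodic in $x$ and nonincreasing from $1$ to $0$ in $s$, exists if and only if $c\ge c^*(\theta;b)$.
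\item[(W3)] Compactly supported data spread along the ray $\R^+e_\theta$ with the speed
\[
w(\theta;b)=\inf_{|\theta-\phi|<\pi/2}c^*(\phi;b)/\cos(\theta-\phi).
\]
\end{enumerate}

Next, let $k=k(\lambda,\theta;b)$ be the unique number for which $v_t=\Delta v+bv$ has a solution $e^{kt-\lambda z\cdot e_\theta}\psi(x)$ with $\psi$ positive and periodic. By \cite{LLM2}, it is unchanged when $\theta$ is replaced by $\pi-\theta$, and
\begin{equation}\label{kbound}
\lambda^2+\alpha\le k(\lambda,\theta;b)\le\lambda^2+\alpha+\alpha^2L^2 .
\end{equation}
The \emph{linear speed} is
\[
c_e(\theta;b)=\min_{\lambda>0}k(\lambda,\theta;b)/\lambda .
\]
The function $c_e(\theta;\sigma b)$ is continuous in $\theta$ and $\sigma>0$. By \cite[Theorem 2.13]{LLM2}, it is the minimal speed for a KPP nonlinearity with slope $\sigma$ at $0$. If $\sigma<f'(0)$ and $\ep$ is small, then $f(u)\ge\sigma u(1-u/\ep)$ on $[0,1]$. Comparison therefore gives
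\begin{equation}\label{lower}
c^*(\theta;b)\ge c_e(\theta;f'(0)b).
\end{equation}
The speed is \emph{linearly determined} if equality holds. For the comb, the eigenfunction $\cosh\kappa(x-L/2)$ on $[0,L]$ shows that
\begin{equation}\label{kappa}
c_e(\pi/2;\sigma h)=2\kappa,\qquad\text{where}\quad 2\kappa\tanh(\kappa L/2)=\sigma m .
\end{equation}

\begin{definition}
The \emph{effective slope} $\sigma_*$ is the unique positive number such that
\[
c^*(\pi/2;h)=c_e(\pi/2;\sigma_*h).
\]
\end{definition}

By scaling, $\sigma_*$ depends only on $f$ and $\alpha L^2$. By \eqref{lower}, $\sigma_*\ge f'(0)$, with equality for KPP nonlinearities.

\begin{definition}
Let $\tau(\xi)=\sqrt{1+\xi^2}$. For $0<\beta<\infty$ put $M_\beta=\tau\tanh(\beta\tau)/\tanh\beta$, and put $M_\infty=\tau$. With the unitary Fourier transform, we define
\[
\Sigma(\beta)=\sup_{0\ne V\in C_0^\infty(\R)}
\frac{2\int_\R e^{2r}F(e^{-r}V(r))\,dr}{\int_\R M_\beta(\xi)|\hat V(\xi)|^2\,d\xi}.
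\]
\end{definition}

We have $M_\beta\ge1=M_\beta(0)$. Since $s/\sinh s$ is decreasing, $M_\beta$ decreases to $M_\infty$ as $\beta\to\infty$. Hence $\Sigma(\beta)$ is nondecreasing and tends to $\Sigma(\infty)$, and
\begin{equation}\label{Sigma}
f'(0)\le\Sigma(\beta)\le\Sigma(\infty)\le\sup_{u>0}\frac{2F(u)}{u^2}\le\sup_{u>0}\frac{f(u)}u .
\end{equation}
For the first inequality, test with $\ep V(r/R)$, where $V\ge0$, and let $\ep\to0$ and then $R\to\infty$.

\subsection{Main results}

\begin{theorem}[Upper bound]\label{th:bound}
Let $f$ satisfy {\rm(M)}. For any $\alpha,L>0$ and any $\theta$ there is $\delta>0$ such that
\[
c^*(\theta;b)\le c_e(\theta;\sigma_*h)-\delta D(b)\qquad\text{for all }b\in\La .
\]
\end{theorem}

Equality holds for $b=h$ and $\theta=\pi/2$. Thus $\sigma_*$ cannot be lowered, whatever $f$, $\alpha$ and $L$ are.

\begin{theorem}[Optimal coefficient]\label{th:opt}
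Let $f$ satisfy {\rm(M)}, and assume one of the following:
\begin{enumerate}
\item[\rm(i)] $\theta=\pm\pi/2$;
\item[\rm(ii)] $\theta$ is arbitrary and $\sigma_*=f'(0)$;
\item[\rm(iii)] $\theta$ is arbitrary, $f\in C^\infty([0,1])$, $f'(1)<0$, and $\alpha L^2\le\ell_0$, where $\ell_0>0$ is a constant depending only on $f$.
\end{enumerate}
Then there is $\delta>0$ such that, for all $b\in\La$,
\[
c^*(\theta;b)\le c^*(\theta;h)-\delta D(b),\qquad
w(\theta;b)\le w(\theta;h)-\delta D(b).
\]
In particular, the maximizers of either speed are exactly the translates of $h$.
\end{theorem}

The next theorem identifies case (ii) as the exact range in which the maximal speeds of \cite{LLM2} remain correct.

\begin{theorem}[Value of the maximum]\label{th:crit}
For given $f$, $\alpha$ and $L$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\sigma_*=f'(0)$;
\item[\rm(b)] $\max_{b\in\La}c^*(\theta;b)=c_e(\theta;f'(0)h)$ for every $\theta$;
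\item[\rm(c)] $\Sigma(\beta)=f'(0)$, where $4\beta\tanh\beta=f'(0)\alpha L^2$.
\end{enumerate}
If they hold for one value of $\alpha L^2$, they hold for all smaller values.
\end{theorem}

\begin{theorem}[Linear determinacy]\label{th:lin}
For all $\alpha,L>0$, $b\in\La$ and $\theta$,
\[
c_e(\theta;f'(0)b)\le c^*(\theta;b)\le c_e(\theta;\Sigma(\infty)b).
\]
For each $f$, the constant $\Sigma(\infty)$ is the smallest one with this property. In particular, the speeds are linearly determined in all these media and all directions if and only if $\Sigma(\infty)=f'(0)$.
\end{theorem}

By \eqref{Sigma}, the inequality $2F(u)\le f'(0)u^2$ implies $\Sigma(\infty)=f'(0)$, and hence the optimality of $h$ for all $\alpha$, $L$ and $\theta$. The first part of our last theorem shows that this inequality is not necessary, since it fails for the cubic below when $p>1$.

\begin{theorem}[Cubic nonlinearities]\label{th:cubic}
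Let $f(u)=u(1-u)(1+pu)$ with $p\ge0$.
\begin{enumerate}
\item[\rm(i)] If $p\le3/2$, then $\Sigma(\infty)=f'(0)$.
\item[\rm(ii)] For any $\alpha,L>0$ and any $\theta$ with $\cos\theta\ne0$, the comb and the constant medium $b\equiv\alpha$ satisfy
\[
\lim_{p\to\infty}\frac{c^*(0;h)}{c^*(0;\alpha)}
=\lim_{p\to\infty}\frac{w(\theta;h)}{w(\theta;\alpha)}=0 .
\]
\end{enumerate}
\end{theorem}

Together with Theorem \ref{th:opt}(i), this gives:

\begin{corol}
Fix $\alpha$, $L$ and $\theta$. The comb maximizes $w(\theta;\cdot)$ on $\La$ for every $f$ satisfying {\rm(M)} if and only if $\cos\theta=0$.
\end{corol}

\begin{remark}
For the minimal speed $c^*(\theta;\cdot)$, optimality for every $f$ is true if $\cos\theta=0$ and false if $\sin\theta=0$. We do not decide it for the remaining directions. Nor do we describe, for a given $f$ with $\Sigma(\infty)>f'(0)$, all periods for which $h$ is optimal.
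\end{remark}

\section{Inequalities for the eigenvalue problem}\label{s:eig}

In this section we fix $\sigma,\lambda>0$, $\theta$ and $b\in\La$, and we put
\[
E=k(\lambda,\theta;\sigma b)-\lambda^2\sin^2\theta .
\]
The function $\eta$ below is the geometric mean of the eigenfunction and its adjoint, which appears in Nadin's variational formula \cite{N}.

\begin{lemma}\label{l:eta}
There are continuous periodic functions $\gamma$ and $\eta>0$, with $\av\gamma=\lambda\cos\theta$, such that $a=E-\gamma^2$ and $n=\eta'/\eta$ satisfy
\begin{equation}\label{ric}
n'+n^2=a-\sigma b,\qquad n^2\le a .
\end{equation}
If $b=h$, then $\eta$ and $a$ are even, and $a$ is positive and nonincreasing on $[0,L/2]$.
\end{lemma}

\begin{proof}
The equation $\phi''+\sigma b\phi=E\phi$ has solutions $\phi_\pm=e^{\pm\lambda x\cos\theta}\psi_\pm$ with $\psi_\pm$ positive and periodic. The functions $n_\pm=\phi_\pm'/\phi_\pm$ are periodic, have locally bounded variation, and satisfy
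\[
n_\pm'+n_\pm^2=E-\sigma b,\qquad \av{n_\pm}=\pm\lambda\cos\theta .
\]
By Jensen's inequality, any mollification $q$ of $n_\pm$ satisfies $q'+q^2\le E$. Evaluating this at the extrema of $q$, we find $n_\pm^2\le E$.

Put $\eta=\sqrt{\phi_+\phi_-}$ and $\gamma=(n_+-n_-)/2$. The Wronskian $2\gamma\eta^2$ is constant, so $\gamma$ is continuous. Since $n=(n_++n_-)/2$, we have $n^2+\gamma^2=(n_+^2+n_-^2)/2$, and \eqref{ric} follows.

If $b=h$, we take $\phi_-(x)=\phi_+(-x)$. Then $\eta$ is even and periodic, and $\eta''=a\eta\ge0$ in $(0,L)$. Hence $\eta$ is nonincreasing on $[0,L/2]$, and so is $a=E-\text{const}\cdot\eta^{-4}$, the constant being nonnegative. Finally, $n_\pm$ solve $q'=E-q^2$ in $(0,L)$, and they are not constant there because they jump at $0$. So they stay away from $\pm\sqrt E$, and $a>0$.
\end{proof}

\begin{lemma}\label{l:freq}
For $\tau\ge1$ and $v\in C_0^\infty(\R;\mathbb C)$,
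\[
\int_\R\big(|v'|^2+\tau^2a|v|^2\big)dx\ge\tau\sigma\int_\R|v|^2\,db .
\]
\end{lemma}

\begin{proof}
Integration by parts and \eqref{ric} give
\[
0\le\int|v'-\tau nv|^2dx=\int\Big(|v'|^2+\big(\tau a+(\tau^2-\tau)n^2\big)|v|^2\Big)dx-\tau\sigma\int|v|^2db .
\]
It remains to use $n^2\le a$.
\end{proof}

For the comb we need a more precise comparison. For a positive continuous function $A$ and $\tau\ge1$, let
\[
N_A(\tau)=\min_{v(0)=1}\int_0^{L/2}\big(|v'|^2+\tau^2A|v|^2\big)dx .
\]
The minimizer $v_{A,\tau}$ is the positive solution of $v''=\tau^2Av$, $v(0)=1$, $v'(L/2)=0$, and $N_A(\tau)=-v_{A,\tau}'(0)$. In particular,
\begin{equation}\label{Nconst}
N_{\kappa^2}(\tau)=\kappa\tau\tanh(\kappa\tau L/2).
\end{equation}

\begin{lemma}\label{l:N}
Let $b=h$, let $a$ be as in Lemma \ref{l:eta}, and let $\kappa$ be as in \eqref{kappa}. Then $N_a(\tau)\ge N_{\kappa^2}(\tau)$ for all $\tau\ge1$.
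\end{lemma}

\begin{proof}
We have $v_{a,1}=\eta/\eta(0)$. Since $\eta$ is even, \eqref{ric} gives $N_a(1)=\sigma m/2=N_{\kappa^2}(1)$. Green's formula yields
\[
N_a(\tau)-N_{\kappa^2}(\tau)=\tau^2\int_0^{L/2}(a-\kappa^2)\,v_{a,\tau}v_{\kappa^2,\tau}\,dx .
\]
Thus the nonincreasing function $a-\kappa^2$ has integral zero with respect to the measure $v_{a,1}v_{\kappa^2,1}\,dx$.

For $A=a$ and $A=\kappa^2$, the function $v_{A,\tau}'v_{A,1}-v_{A,\tau}v_{A,1}'$ vanishes at $L/2$, and its derivative $(\tau^2-1)Av_{A,\tau}v_{A,1}$ is nonnegative. Hence both ratios $v_{A,\tau}/v_{A,1}$ are positive and nonincreasing, and so is their product. Chebyshev's integral inequality, applied to this product and to $a-\kappa^2$, proves the lemma.
\end{proof}

\section{The weighted energy}\label{s:energy}

\subsection{Definition and averaging}

Let $\mathcal H$ be the Hilbert space of functions $U(x,r)$ with $e^rU\in H^1(\R^2)$, normed by $\|U\|^2=\iint e^{2r}(U_x^2+U_r^2)$. If $V=e^rU$ and $\hat V$ is its Fourier transform in $r$, then
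\begin{equation}\label{hardy}
\int e^{2r}U_r^2\,dr=\int\tau(\xi)^2|\hat V|^2d\xi\ge\int e^{2r}U^2dr .
\end{equation}
For any nonnegative $L$-periodic measure $\varpi$ of mass $M$ per period and any $\ep>0$, estimating $\max v^2$ on each period gives
\begin{equation}\label{trace}
\int_\R v^2d\varpi\le M\int_\R\big(\ep v'^2+(\ep^{-1}+L^{-1})v^2\big)dx .
\end{equation}

\begin{definition}
A continuous periodic function $a(x)$ \emph{controls} $b$ if
\[
J_{a,b}[U]:=\iint e^{2r}\big(U_x^2+a(x)U_r^2\big)\,dr\,dx-2\iint e^{2r}F(U)\,dr\,db(x)\ge0
\]
for all $U\in\mathcal H$.
\end{definition}

By \eqref{trace}, $J_{a,b}$ is continuous on $\mathcal H$, so it suffices to test $U\in C_0^\infty(\R^2)$. Translating in $x$ and integrating, we see that if $a$ controls $b$, then $a*\rho$ controls $b*\rho$ for every compactly supported probability measure $\rho$.

\begin{lemma}\label{l:comb}
A positive even function $a$ controls $h$ if and only if
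\begin{equation}\label{red}
\int N_a(\tau(\xi))|\hat V_0|^2d\xi\ge m\int e^{2r}F(e^{-r}V_0)\,dr\qquad\text{for all }V_0\in C_0^\infty(\R).
\end{equation}
In particular, if $\kappa$ and $\sigma$ are related by \eqref{kappa}, then $\kappa^2$ controls $h$ if and only if $\Sigma(\kappa L/2)\le\sigma$.
\end{lemma}

\begin{proof}
Let $U\in C_0^\infty(\R^2)$ and $V_0=e^rU(nL,\cdot)$. By \eqref{hardy}, the quadratic part of $J_{a,h}[U]$ on each of the two half-periods adjacent to $nL$ is at least the left side of \eqref{red}. Summing over $n$ shows that \eqref{red} is sufficient.

Conversely, given $V_0$, put $\hat V(x,\xi)=v_{a,\tau(\xi)}(x)\hat V_0(\xi)$ on $[0,L/2]$, and extend $V$ evenly and periodically in $x$. Let $U_n$ be $e^{-r}V$, cut off linearly between $|x|=nL$ and $|x|=(n+1)L$. Up to a term bounded in $n$, $J_{a,h}[U_n]$ is $4n$ times the difference of the two sides of \eqref{red}. So \eqref{red} is necessary.

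The last assertion holds because $N_{\kappa^2}(\tau(\xi))=\frac12\sigma mM_{\kappa L/2}(\xi)$ by \eqref{Nconst}.
\end{proof}

\begin{lemma}\label{l:av}
If $a>0$ controls $h$, there is $\delta>0$ such that $a*\nu-\delta D(b)$ controls $b$ for every $b=h*\nu\in\La$.
\end{lemma}

\begin{proof}
Let $J_\zeta$ be the functional for $a(\cdot-\zeta)$ and $h(\cdot-\zeta)$, and let
\[
(U,Z)_\zeta=\iint e^{2r}\big(U_xZ_x+a(x-\zeta)U_rZ_r\big).
\]
Let $\mathcal H_\zeta$ be the subspace of functions that vanish on the lines $x\in\zeta+L\Z$, and let $\Pi$ be the orthogonal projection onto $\mathcal H_\zeta$ for this inner product. Since $U$ and $U-\Pi U$ have the same traces on these lines,
\[
J_\zeta[U]=J_\zeta[U-\Pi U]+(\Pi U,\Pi U)_\zeta\ge(\Pi U,\Pi U)_\zeta .
\]
With constants depending only on $a$ and $L$, it follows that
\[
|(U,Z)_\zeta|\le CJ_\zeta[U]^{1/2}\|Z\|\qquad(Z\in\mathcal H_\zeta).
\]

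Suppose $d_0=d(\zeta-\zeta')>0$, and put $\chi(x)=\min\{1,d(x-\zeta)/d_0\}$. Then $\chi U\in\mathcal H_\zeta$ and $(1-\chi)U\in\mathcal H_{\zeta'}$. The measure $\chi'^2dx$ has mass $2/d_0$ per period. By \eqref{hardy} and \eqref{trace}, both functions therefore have norm at most $Cd_0^{-1/2}\|U\|$. The terms containing $\chi'$ cancel in the following sum, so
\begin{align*}
\min\{1,\min a\}\,\|U\|^2&\le(U,\chi U)_\zeta+(U,(1-\chi)U)_{\zeta'}\\
&\le Cd_0^{-1/2}\big(J_\zeta[U]+J_{\zeta'}[U]\big)^{1/2}\|U\| .
\end{align*}
Thus $J_\zeta[U]+J_{\zeta'}[U]\ge2\delta L^{-1}d(\zeta-\zeta')\|U\|^2$ for some $\delta>0$ and all $\zeta,\zeta'$. Integration against $\nu\otimes\nu$ gives $J_{a*\nu,b}[U]\ge\delta D(b)\|U\|^2$, which implies the lemma.
\end{proof}

\subsection{Upper and lower bounds for the speed}

\begin{pro}\label{p:up}
Let $\lambda,k>0$, and let $\gamma$ be continuous and periodic with $\av\gamma=\lambda\cos\theta$. If
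\[
a=k-\lambda^2\sin^2\theta-\gamma^2
\]
controls $b$, then $c^*(\theta;b)\le k/\lambda$.
\end{pro}

\begin{proof}
Fix $K>k$ and a smooth front-like $u_0$ with bounded gradient that vanishes for $z\cdot e_\theta\ge0$. We claim that
\begin{equation}\label{decay}
\int_{|z-z_0|<1}u(z,T)^2dz\le Ce^{2KT-2\lambda z_0\cdot e_\theta}\qquad(T>0,\ z_0\in\R^2).
\end{equation}
Taking $z_0=cTe_\theta$ with $c>K/\lambda$ and using (W1), we then get $c^*(\theta;b)\le K/\lambda$, and the proposition follows.

The hypotheses are preserved when $b$ and $\gamma$ are convolved with the same mollifier $\rho$, because $(\gamma*\rho)^2\le\gamma^2*\rho$. The constant in \eqref{decay} will depend only on $\lambda,k,K,L$ and upper bounds for $\|\gamma\|_\infty$ and $\|\nabla u_0\|_\infty$. By approximation, it is thus enough to prove \eqref{decay} when $b$ is smooth and $u_0$ is cut off to have compact support. Then $u$, $\nabla u$ and $u_t$ have Gaussian decay on bounded time intervals, which justifies the integrations below.

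Put
\[
\Theta(z)=\int_0^x\gamma+\lambda y\sin\theta-\ep|z-z_0|,\qquad\omega=e^{2\Theta-2Kt}.
\]
We fix $\ep>0$ so small that
\begin{equation}\label{slack}
K-|\nabla\Theta|^2\ge a(x)+(K-k)/2 .
\end{equation}
Since $\Theta-\lambda z\cdot e_\theta+\ep|z-z_0|$ is bounded, the integral of $e^{2\Theta}$ over $\{z\cdot e_\theta\le0\}$ is bounded independently of $z_0$.

For a function $v(z,t)$, define
\begin{align*}
q[v]&=|\nabla v|^2-2bF(v)+\frac{v_t^2+2v_t\nabla\Theta\cdot\nabla v}{K}\\
&=\Big|\nabla v+\frac{v_t}K\nabla\Theta\Big|^2+\big(K-|\nabla\Theta|^2\big)\frac{v_t^2}{K^2}-2bF(v).
\end{align*}
Let $\mathcal E(t)=\int\omega\big(\frac12|\nabla u|^2-bF(u)\big)dz$. Multiplying \eqref{eq} by $\omega u_t$ and integrating gives
\[
\mathcal E'(t)=-K\int\omega\,q[u]\,dz .
\]
Now extend $u|_{[0,T]}$ to all times by setting $v=u(\cdot,T)$ for $t\ge T$ and $v=(1+t)_+u_0$ for $t\le0$. In $K\iint\omega q[v]$, the interval $(0,T)$ contributes $\mathcal E(0)-\mathcal E(T)$, and the interval $(T,\infty)$ contributes exactly $\mathcal E(T)$. Since $bF\ge0$, we obtain
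\begin{equation}\label{id}
K\int_\R\int\omega\,q[v]\,dz\,dt=\mathcal E(0)+K\int_{-1}^0\int\omega\,q[v]\,dz\,dt\le C .
\end{equation}

Replace $t$ by $r=\Theta(z)-Kt$, and write $v(z,t)=U(x,y,r)$. Then $\nabla_zU=\nabla v+v_t\nabla\Theta/K$ and $U_r=-v_t/K$, so \eqref{id} becomes
\[
\iiint e^{2r}\Big(U_x^2+U_y^2+\big(K-|\nabla\Theta|^2\big)U_r^2-2bF(U)\Big)dr\,dx\,dy\le C .
\]
For almost every $y$ we have $U(\cdot,y,\cdot)\in\mathcal H$, and hence $J_{a,b}[U(\cdot,y,\cdot)]\ge0$. By \eqref{slack} and \eqref{hardy}, it follows that $\iiint e^{2r}U^2\le C$. The part of this integral with $t>T$ equals $\frac12\int\omega(z,T)u(z,T)^2dz$. This proves \eqref{decay}.
\end{proof}

\begin{pro}\label{p:low}
Let $\kappa>0$. If the constant $\kappa^2$ does not control $b$, then $c^*(\theta;b)\ge2\kappa|\sin\theta|$ for every $\theta$.
\end{pro}

\begin{proof}
By reflection in $y$, we may assume $\sin\theta>0$. Substituting $r=\kappa y$, we find a disc $\Omega$ and $V\in C_0^\infty(\Omega)$ with
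\[
I[V]:=\iint e^{2\kappa y}\big(|\nabla V|^2-2bF(V)\big)<0 .
\]
Choose a small $\ep>0$ and a Lipschitz function $0\le f_1\le f$ that is uniformly close to $f$ and vanishes on $[1-\ep,\infty)$. Let $b_j\to b$ be mollifications, and let $I_j$ be the functional with $b_j,f_1$ in place of $b,f$. We can arrange that $I_j[V]\le-\ep$ for large $j$.

By truncation, $I_j$ has a minimizer $V_j\in H_0^1(\Omega)$ with $0\le V_j\le1-\ep$. It solves
\[
\Delta V_j+2\kappa\,\partial_yV_j+b_jf_1(V_j)=0\quad\text{in }\Omega .
\]
By \eqref{trace}, $-\ep\ge I_j[V_j]\ge-C\int V_j^2$, with $C$ independent of $j$. Take front-like data with $u_0\ge1-\ep$ on $\Omega$. The corresponding solution for $b_j$ lies above the subsolution $V_j(x,y-2\kappa t)$. Letting $j\to\infty$ gives
\[
\int_\Omega u(x,y+2\kappa t,t)^2dz\ge\ep/C\qquad(t>0).
\]
The assertion follows from (W1).
\end{proof}

The first statement below is the version for measures of the variational characterization in \cite{LMN,MN}.

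\begin{corol}\label{c:long}
For $\kappa>0$, the constant $\kappa^2$ controls $b$ if and only if $2\kappa\ge c^*(\pi/2;b)$. Moreover, $w(\pm\pi/2;b)=c^*(\pm\pi/2;b)=c^*(\pi/2;b)$.
\end{corol}

\begin{proof}
If $\kappa^2$ controls $b$, Proposition \ref{p:up} with $\gamma=0$, $\lambda=\kappa$ and $k=2\kappa^2$ gives $c^*(\pi/2;b)\le2\kappa$. If it does not, then neither does a slightly larger constant, and Proposition \ref{p:low} gives $c^*(\pi/2;b)>2\kappa$. Using Proposition \ref{p:low} again, we get $c^*(\phi;b)\ge c^*(\pi/2;b)|\sin\phi|$ for all $\phi$. The second statement follows from (W3) and reflection in $y$.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\subsection{Arbitrary periods}

\begin{proof}[Proof of Theorem \ref{th:bound}]
Let $2\kappa=c^*(\pi/2;h)$. Then $\kappa$ and $\sigma_*$ are related by \eqref{kappa}, and $\kappa^2$ controls $h$ by Corollary \ref{c:long}. Choose $\lambda>0$ so that $k=k(\lambda,\theta;\sigma_*h)$ satisfies $k/\lambda=c_e(\theta;\sigma_*h)$. Let $\gamma$ and $a$ be given by Lemma \ref{l:eta} for $\sigma_*h$. By Lemmas \ref{l:N} and \ref{l:comb}, $a$ controls $h$.

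Take $\delta\in(0,k)$ as in Lemma \ref{l:av}. For $b=h*\nu$, Jensen's inequality gives
\[
\big(k-\delta D(b)\big)-\lambda^2\sin^2\theta-(\gamma*\nu)^2\ge a*\nu-\delta D(b).
\]
So the left side controls $b$. Since $\av{\gamma*\nu}=\lambda\cos\theta$, Proposition \ref{p:up} yields $c^*(\theta;b)\le(k-\delta D(b))/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:opt} in cases {\rm(i)} and {\rm(ii)}]
Case (i) follows from Theorem \ref{th:bound}, the definition of $\sigma_*$, and Corollary \ref{c:long}. In case (ii), Theorem \ref{th:bound} and \eqref{lower} show that $c^*(\theta;h)=c_e(\theta;\sigma_*h)$ for all $\theta$. This gives the estimate for $c^*$. It also shows that $c^*(\cdot\,;h)$ is continuous and positive, so the infimum defining $w(\theta;h)$ is attained at some $\phi$. The estimate for $c^*(\phi;b)$ then gives the one for $w(\theta;b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
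We have just seen that (a) implies (b). Conversely, (b) with $\theta=\pi/2$ gives $\sigma_*\le f'(0)$, and hence (a). Next, with $\beta=\kappa L/2$, the relation \eqref{kappa} reads $4\beta\tanh\beta=\sigma\alpha L^2$. By Corollary \ref{c:long} and Lemma \ref{l:comb}, for every $\sigma>0$,
\begin{equation}\label{equiv}
\sigma_*\le\sigma\iff\Sigma(\beta)\le\sigma,\qquad\text{where }4\beta\tanh\beta=\sigma\alpha L^2 .
\end{equation}
Taking $\sigma=f'(0)$ shows that (a) and (c) are equivalent. The last assertion follows from \eqref{Sigma} and the monotonicity of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lin}]
The lower bound is \eqref{lower}. Let $\sigma=\Sigma(\infty)$ and $\lambda>0$, and take $\gamma$ and $a$ from Lemma \ref{l:eta}. For $U\in C_0^\infty(\R^2)$ and $V=e^rU$, we apply Lemma \ref{l:freq} to $\hat V(\cdot,\xi)$ with $\tau=\tau(\xi)$. Together with \eqref{hardy} and the definition of $\Sigma(\infty)$, this gives
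\[
\iint e^{2r}(U_x^2+aU_r^2)\ge\sigma\iint\tau(\xi)|\hat V|^2d\xi\,db\ge2\iint e^{2r}F(U)\,dr\,db .
\]
So $a$ controls $b$, and Proposition \ref{p:up} gives $c^*(\theta;b)\le k(\lambda,\theta;\sigma b)/\lambda$. Minimizing in $\lambda$ proves the upper bound.

Suppose that the upper bound holds with another constant $\sigma$. Taking $b=h$ and $\theta=\pi/2$, we get $\sigma_*\le\sigma$ for all $\alpha$ and $L$. By \eqref{equiv}, $\Sigma(\beta)\le\sigma$ for all finite $\beta$, and so $\Sigma(\infty)\le\sigma$.
\end{proof}

\subsection{Small periods}

We now prove case (iii) of Theorem \ref{th:opt} by deforming the wave of the comb into a supersolution for $b$. Test functions with correctors were used to expand speeds for small periods in \cite{HPS}. Here all errors must in addition be proportional to $D(b)$.

By scaling we assume $\alpha=1$ and $L\le1$. All constants in this subsection depend only on $f$, and in particular not on $\theta$. We put $\mu=\cos\theta$ and $c=c^*(\theta;h)$. By Theorem \ref{th:lin} and \eqref{kbound}, $C^{-1}\le c\le C$.

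Let $Y:\R\to(0,1)$ solve $Y'=f(Y)$, $Y(0)=1/2$, and put $A=f'\circ Y$. The function $A$ and all its derivatives are bounded. If $u=Y(W(x,s))$ with $s=z\cdot e_\theta-ct$, then
\begin{equation}\label{Nb}
u_t-\Delta u-bf(u)=-f(u)\,\mathcal N_b[W],\qquad\mathcal N_b[W]=W_{xx}+b+\mathcal G[W],
\end{equation}
where
\[
\mathcal G[W]=2\mu W_{xs}+W_{ss}+cW_s+A(W)\big(W_x^2+2\mu W_xW_s+W_s^2\big).
\]
Let $B_b$ be the periodic function of mean zero with $B_b''=1-b$. Thus $B_h'=x-L/2$ on $(0,L)$, and $B_b=B_h*\nu$.

For a function $R(x,s)$ periodic in $x$, we write $R=O(\rho)$ if $|\partial_s^jR|\le C_j\rho$ for every $j\ge0$. We write $R=O_1(\rho)$ if these bounds hold for $\av{|\partial_s^jR|}$, uniformly in $s$.

\begin{lemma}\label{l:wave}
For small $L$, the wave of speed $c$ for $h$ given by {\rm(W2)} has the form $Y(W(x,s))$. With $W_0=W(0,\cdot)$ and $P=W_0'$, we have
\[
W=W_0+O(L^2),\qquad W_x=B_h'+O(L^2),\qquad P=O(1),\qquad P\le-C^{-1}.
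\]
\end{lemma}

\begin{proof}
Let $u$ be the wave, and let $\tilde u$ be its image under the flow of $\dot u=f(u)$ at time $-B_h(x)$. Where $0<u<1$, we have $\tilde u=Y(v)$ with $v=Y^{-1}(u)-B_h$, and
\begin{equation}\label{v}
v_t=\Delta v+1+A(v+B_h)\,|\nabla v+B_h'e_0|^2 .
\end{equation}
Since $|A(v+B_h)-A(v)|\le Cf(\tilde u)$, this implies
\[
|\tilde u_t-\Delta\tilde u|\le C\big(f(\tilde u)+|\nabla\tilde u|+|\nabla\tilde u|^2\big).
\]
The interior gradient estimate for bounded solutions of equations with quadratic growth \cite[Chapter V]{LSU} gives $|\nabla\tilde u|\le C$. To justify these steps, we first carry them out with $h$ mollified and with initial data $u(\cdot,t_0)$, for arbitrary $t_0$. The resulting solutions are classical and take values in $(0,1)$. The bounds use only $|B_h|,|B_h'|\le1$, so we can pass to the limit weakly in $W^{2,1}_{q,\rm loc}$ for each $q<\infty$.

Each of the functions $g=\tilde u$ and $g=1-\tilde u$ now satisfies $|g_t-\Delta g|\le C(g+|\nabla g|)$. It is also invariant under
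\[
(z,t)\mapsto(z+\zeta,\,t+\zeta\cdot e_\theta/c),\qquad\zeta\in L\Z\times\R .
\]
We can choose $|\zeta|\le C$ with $\zeta\cdot e_\theta/c\ge3$. The parabolic Harnack inequality then gives $\sup g\le C\inf g$ on every unit cylinder. Hence $0<u<1$, and interior estimates give $|\nabla g|\le Cg$. Since $f(u)$ is comparable to $u(1-u)$, both $\nabla v$ and the oscillation of $v$ on unit cylinders are bounded. We apply interior $W^{2,1}_q$ estimates with $q>4$ to \eqref{v}, and then successively to its difference quotients in $t$. They bound $\partial_t^jv$ and $\nabla\partial_t^jv$ for all $j\ge1$. As $\partial_t=-c\,\partial_s$, we conclude that $W_s$, $W_x$ and $\mathcal G[W]$ are $O(1)$.

The wave satisfies
\[
(W-B_h)_{xx}=-(1+\mathcal G[W]).
\]
By periodicity, $W_x=O(L)$ and $W=W_0+O(L^2)$. Therefore
\[
1+\mathcal G[W]=1+P'+cP+A(W_0)P^2+O(L).
\]
The left side has mean zero in $x$. It follows that
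\begin{equation}\label{P}
1+P'+cP+A(W_0)P^2=O(L),
\end{equation}
and that $1+\mathcal G[W]=O(L)$. The latter gives $W_x=B_h'+O(L^2)$. Finally, $P\le0$ and $|P''|\le C$ on $\R$ imply $|P'|^2\le C|P|$. For small $L$, \eqref{P} then keeps $P$ away from zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:opt} in case {\rm(iii)}]
We may assume $D(b)>0$. After translating $b$, we may also assume $\int d(\zeta)\,d\nu(\zeta)\le LD(b)$. Direct integration gives
\[
\av{B_h'\,B_h'(\cdot-\zeta)}=\av{B_h'^2}-\tfrac12d(\zeta)(L-d(\zeta)),\qquad
\av{|B_h'(\cdot-\zeta)-B_h'|}\le2d(\zeta).
\]
Put $\ep=\av{B_h'^2-B_b'^2}$ and $B=B_b-B_h$. Then $\av B=0$ and
\[
\tfrac14L^2D(b)\le\ep\le\tfrac12L^2D(b),\quad B'=O(L),\quad B'=O_1(\ep/L),\quad B=O(\ep).
\]

\emph{Step 1: change of the variable $s$.} Let $q=1/(2P^2)$, let $S$ solve $S'=1+\ep q(S)$, and put $\tilde W(x,s)=W(x,S(s))$. From now on $P$, $q$, their derivatives and $A_0=A(W_0)$ are evaluated at $S(s)$. By Lemma \ref{l:wave} and the identity $q'P+2qP'=0$,
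\begin{align}
\mathcal N_h[\tilde W]&=\ep\big(2qP'+q'P+cqP+2qA_0P^2\big)+O(L\ep)\notag\\
&=\ep\Big(\frac c{2P}+A_0\Big)+O(L\ep).\label{step1}
\end{align}

\emph{Step 2: change of the medium.} Since $B''=h-b$, we have
\[
R:=\mathcal N_b[\tilde W+B]=\mathcal N_h[\tilde W]+\mathcal G[\tilde W+B]-\mathcal G[\tilde W].
\]
We use $\tilde W_s=P+O(L^2)$, $\tilde W_x=B_h'+O(L^2)$ and $A(\tilde W+B)=A_0+O(L^2)$ to obtain
\[
\mathcal G[\tilde W+B]-\mathcal G[\tilde W]=A'(W_0)P^2B+2\mu A_0PB'+A_0\big(B_b'^2-B_h'^2\big)+O_1(L\ep).
\]
The first two terms have mean zero. The mean of the third cancels $\ep A_0$ in \eqref{step1}. Hence
\[
R=O_1(\ep/L),\qquad\av R=\frac{\ep c}{2P}+O(L\ep).
\]

\emph{Step 3: correctors.} Let $Z$ be the periodic solution with mean zero of $Z_{xx}=\av R-R$. Then $Z_x=O(\ep)$ and $Z=O(L\ep)$, so
\[
\mathcal N_b[\tilde W+B+Z]=\av R+R_1+O(L\ep),\qquad R_1=2\mu\,(Z_{xs}+A_0PZ_x).
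\]
Here $R_1=O(\ep)$ has mean zero. Let $\tilde Z$ be the periodic solution with mean zero of $\tilde Z_{xx}=-R_1$. Both $\tilde Z$ and $\tilde Z_x$ are $O(L\ep)$. For small $L$, the function $\overline W=\tilde W+B+Z+\tilde Z$ therefore satisfies
\[
\mathcal N_b[\overline W]=\frac{\ep c}{2P}+O(L\ep)\le-\frac\ep C .
\]

Since $\overline W_s$ is bounded, the left side remains negative and bounded when $c$ is replaced by $c'=c-\delta\ep$, with $\delta>0$ depending only on $f$. By \eqref{Nb}, $Y(\overline W(x,z\cdot e_\theta-c't))$ is a supersolution of \eqref{eq}. Its profile tends to $1$ as $s\to-\infty$ and to $0$ as $s\to\infty$. Comparison with a front-like solution and (W1) give
\[
c^*(\theta;b)\le c^*(\theta;h)-\tfrac14\delta L^2D(b).
\]
This estimate is uniform in $\theta$, so (W3) gives the same estimate for $w$.
\end{proof}

\section{Cubic nonlinearities}\label{s:cubic}

In this section $f(u)=u(1-u)(1+pu)$, so that $f'(0)=1$.

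\begin{proof}[Proof of Theorem \ref{th:cubic}{\rm(i)}]
Since $f$ increases with $p$, it suffices to take $p=3/2$. Let $g(u)=u-\frac32u^2$ on $[0,2/3]$ and $g=0$ elsewhere, and put $G(u)=\int_0^ug$. On $[0,2/3]$,
\[
f^2+g^2-4G=u^4\big(-\tfrac12-\tfrac32u+\tfrac94u^2\big)\le0 .
\]
For $u\ge2/3$ we have $f^2\le f(2/3)^2=16/81<8/27=4G$. Thus $f^2+g^2\le4G$ on $\R$.

Given $V_0\in C_0^\infty(\R)$, define $U=e^{-r}V$ for $x>0$ by $\hat V=e^{-x\tau(\xi)}\hat V_0$. Using $(U_x+f(U))^2+(U_r+g(U))^2\ge0$ and integrating by parts, we get
\begin{align*}
\int\tau|\hat V_0|^2d\xi&=\iint_{x>0}e^{2r}(U_x^2+U_r^2)\\
&\ge\iint_{x>0}e^{2r}\big(-2f(U)U_x-2g(U)U_r-f(U)^2-g(U)^2\big)\\
&=2\int e^{2r}F(e^{-r}V_0)\,dr+\iint_{x>0}e^{2r}\big(4G-f^2-g^2\big)(U).
\end{align*}
The last integral is nonnegative, so $\Sigma(\infty)\le1$. Equality follows from \eqref{Sigma}.
\end{proof}

For large $p$ the reaction is strong at intermediate densities. A front that crosses the comb gains little from this, because it must pass through a reaction-free strip before it reaches the next line.

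\begin{proof}[Proof of Theorem \ref{th:cubic}{\rm(ii)}]
Let $p\ge2$, and put
\[
\lambda=\frac{2\log p}L,\qquad k=k(\lambda,0;2h),\qquad T=\frac{\log p}k .
\]
Let $v=e^{kt}\phi(x)$ be the positive solution of $v_t=\Delta v+2hv$ with $\phi(0)=1$ and $\phi(x+L)=p^{-2}\phi(x)$. For $0\le t\le T$ we have $v(nL,t)\ge1$ if $n\le0$, and $v(nL,t)\le1/p$ if $n\ge1$. In both cases $f(v)\le2v$. So on this time interval $v$ solves $v_t=\Delta v+h\tilde f(v)$ with $\tilde f(v)=\max\{f(v),2v\}$. Moreover,
\[
v(x,T)=p\,\phi(x)\le\phi(x-L).
\]

Take front-like data $u_0\le\phi$. By comparison and induction, $u(x,y,nT)\le\phi(x-nL)$ for all $n\ge0$. Now (W1) and \eqref{kbound} give
\[
c^*(0;h)\le\frac LT=\frac{2k}\lambda\le2\lambda+\frac{4\alpha+8\alpha^2L^2}\lambda\le C\log p,
\]
with $C$ depending only on $\alpha$ and $L$. Since $h$ is even, (W3) yields
\[
w(\theta;h)\le\frac{C\log p}{|\cos\theta|}.
\]
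On the other hand, by Hadeler and Rothe \cite{HR}, the constant medium has
\[
c^*(\theta;\alpha)=w(\theta;\alpha)=\sqrt\alpha\,\frac{p+2}{\sqrt{2p}}\qquad(p\ge2)
\]
in every direction. Both ratios therefore tend to zero as $p\to\infty$.
\end{proof}

\end{document}
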